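\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BR}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\RN}{\mathrm N}\newcommand{\diag}{\mathrm{diag}}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}\newcommand{\CV}{\mathcal V}
\newcommand{\FX}{\mathfrak X}\newcommand{\frn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}\newcommand{\half}{\tfrac12}
\newcommand{\dm}{\,d^{\times}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

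\begin{document}

\title[Subconvexity for $\GL_3$ over Number Fields]{A Short Proof of Subconvexity for Self-Dual $\GL_3$ $L$-Functions over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's bound for the first moment of $\GL_3\times\GL_2$ $L$-functions in short spectral windows over an arbitrary number field, and we lower its exponent from $5/4$ to $6/5$. Real and complex places are treated by a single argument, in which a commutator identity replaces the method of stationary phase.
\end{abstract}

\maketitle

\section{Introduction}

When the central values in a family of $L$-functions are non-negative, a good bound for their sum gives a subconvexity bound for each of them. Conrey and Iwaniec \cite{CI} used this for a cubic moment, and Xiaoqing Li \cite{Li} carried the idea over to a self-dual Hecke--Maass form $\pi$ for $\mathrm{SL}_3(\mathbb Z)$. Her work gives
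\begin{equation}\label{eq:Q}
\sum_{|t_f-T|\le 1}L(\half,\pi\times f)+\int_{T-1}^{T+1}|L(\half+it,\pi)|^2\,dt\ll_{\pi,\eps}T^{\theta+\eps}
\end{equation}
with $\theta=11/8$, where $f$ runs over the Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$. Any $\theta<3/2$ yields subconvexity. Nunes \cite{Nun}, adapting the method of Young \cite{You}, reached $\theta=5/4$, and Lin, Nunes and Qi \cite{LNQ} reached $\theta=6/5$. See \cite{GHLN,DLY} for later developments over $\BQ$.

Qi \cite{Qi} established the exponent $5/4$ over every number field. His proof combines the Kuznetsov formula, the Vorono\"i formula and the large sieve. Much of it is a two-dimensional stationary phase analysis at the complex places.

In this paper, we prove Qi's theorem by a shorter route. No Kloosterman sums or asymptotics of Bessel functions occur, and no stationary point has to be analysed. The argument gives the exponent $6/5$ at no extra cost.

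\subsection{Statement of Results}
Let $F$ be a number field of degree $N$. For an Archimedean place $v$ put $N_v=[F_v:\BR]$. For a tuple $T=(T_v)_{v|\infty}$ of positive numbers put
\[
\RN(T)=\prod_{v|\infty}T_v^{N_v},\qquad \RN^\natural(T)=\prod_{v|\infty}T_v .
\]
Fix a self-dual cuspidal automorphic representation $\pi$ of $\PGL_3$ over $F$ that is spherical at all places. Let $\CB$ be an orthonormal Hecke--Maass basis of the everywhere spherical cusp forms on $\PGL_2$ over $F$. The component of $f\in\CB$ at $v|\infty$ is induced from $|\cdot|_v^{i\nu_{f,v}}$, with $\nu_{f,v}\in[0,\infty)\cup i[0,\half)$. Set
\[
S(T,M)=\sum_{\substack{f\in\CB\\ |\nu_{f,v}-T_v|\le M_v\ (v|\infty)}}L(\half,\pi\times f)
+\int_{|t-T_v|\le M_v\ (v|\infty)}|L(\half+it,\pi)|^2\,dt .
\]

\begin{thm}\label{thm:main}
Let $\eps>0$. If $1\ll T_v^{\eps}\le M_v\le T_v^{1-\eps}$ and $T_v\ge\RN(T)^\eps$ for all $v|\infty$, then
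\[
S(T,M)\ll_{\eps,\pi,F}\RN^\natural(M)\,\RN(T)^{6/5+\eps}.
\]
\end{thm}

With $5/4$ in place of $6/5$, this is \cite[Theorem 1.1]{Qi}. As far as we know, the exponent $6/5$ is new for $F\ne\BQ$. Take $M_v=T_v^\eps$, and use non-negativity together with the usual passage from a short mean square to a single value (cf.\ \cite[Lemma 3]{HB}). This gives the following.

\begin{cor}
We have $L(\half+it,\pi)\ll(1+|t|)^{3N/5+\eps}$. If $C(f)=\RN(1+|\nu_f|)^2$ and $|\nu_{f,v}|\ge C(f)^\eps$ for all $v|\infty$, then $L(\half,\pi\times f)\ll C(f)^{3/5+\eps}$.
\end{cor}

\subsection{Features of the Proof}
In \S\ref{sec:rec} we attach to test functions $H_v\in C_c^\infty(F_v^\times)$ an identity of the shape
\[
\sum_\sigma \frac{L(\half,\pi\times\sigma)}{L(1,\sigma,\mathrm{Ad})}\,h(\sigma)
=\text{main term}+\int L(\half,\pi\times\chi)L(\half,\overline\chi)\,\widehat K(\chi)\,d\chi .
\]
The task is then to make $h$ select a short window while keeping $\widehat K$ small. Three observations make this easy.

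First, $h$ need only be positive up to the root number of $\pi\times\sigma$. This allows $H_v$ to live on a single dyadic range.

Second, non-negativity allows us to add non-spherical forms to the family. At a complex place the window becomes a disc in $\BC$ instead of an interval, and the formulae are the same as over $\BR$. The degenerate range peculiar to $\BC$ (the case $\flat$ in \cite{Qi}) does not arise.

Third, $\widehat K$ never has to be computed. The function $K$ is an approximate eigenfunction of a differential operator, and we know how this operator changes under dilation. It follows that $K(y)$ and $K(uy)$ are almost orthogonal unless $u$ is very close to $1$. So $\widehat K$ is bounded pointwise in terms of $\|K\|_2$, which is known by unitarity.

\subsection{Remarks on Earlier Work}
The identity above generalizes Motohashi's formula and is not new. Its derivation from a period on $\GL_3$ is due to Kwan \cite{Kwa}. Versions over number fields are due to Wu \cite{Wu} and Yang \cite{Yan}, and Wu gives the formula for the dual weight when $\pi_v$ is tempered. We follow their method, and we include a proof because it is short for our test functions and needs no temperedness. Yang bounds the dual weight for the long families defined by an upper bound on the conductor, whereas we need short windows.

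The use of the root number goes back to Motohashi \cite[Chapter 3]{Mot}; see also \cite{Ivi,HK}. The mean value argument in \S\ref{sec:mean} is Gallagher's \cite{Gal}, which is also used in \cite{Qi}. The width $T^{1/5}$ of the window comes from \cite{LNQ}. The main new step is the argument of \S\ref{sec:dual}. It is similar in spirit to the positive commutator method of spectral theory \cite{Kat}.

\subsection*{Notation}
Implied constants may depend on $F$, $\pi$, the small number $\eps$, and the large number $A$. The last two may change from line to line. All $L$-functions are taken without their Archimedean factors.

\part{Number Theoretic Preliminaries}

\section{Notation and Standard Results}

\subsection{Characters and Mellin Transforms}
Let $\BA$ be the ad\`ele ring of $F$, let $\CO$ be its ring of integers, and let $\delta$ be a finite id\`ele generating the different. Let $\psi$ be the standard character of $F\backslash\BA$ with $\psi_v(x)=\exp(2\pi i\operatorname{Tr}_{F_v/\BR}x)$ for $v|\infty$. Additive measures are self-dual. At finite places $\CO_v^\times$ has volume $1$. For $v|\infty$ we write $|x|$ for the usual absolute value, and we put $|x|_v=|x|^{N_v}$ and $d^\times x=dx/|x|_v$.

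Let $v|\infty$. Put $D=x\,\partial/\partial x$, where $\partial/\partial x$ is the holomorphic (Wirtinger) derivative if $v$ is complex. In both cases
\[
D|x|_v^s=s|x|_v^s,\qquad D\psi_v(x)=2\pi ix\,\psi_v(x).
\]
For a quasi-character $\chi$ of $F_v^\times$, define $\Re\chi$ and $\nu(\chi)$ by $|\chi|=|\cdot|_v^{\Re\chi}$ and $D\chi=i\nu(\chi)\chi$. If $\chi(x)=|x|_v^{i\nu}(x/|x|)^m$, then $\nu(\chi)$ is $\nu$ for real $v$ and $\nu-im/2$ for complex $v$. For unitary $\chi$ we have
\begin{equation}\label{eq:chi}
\nu(\chi)\in F_v,\qquad \chi(e^r)=\psi_v(\nu(\chi)r/2\pi)\quad(r\in F_v).
\end{equation}
The Mellin transform is $\widehat f(\chi)=\int f(x)\chi(x)\dm x$, so that $\widehat{Df}(\chi)=-i\nu(\chi)\widehat f(\chi)$. Norms of functions on $F_v^\times$ refer to $d^\times x$.

Let $\FX$ be the group of unitary Hecke characters unramified at all finite places, with a Haar measure $d\chi$. The characters $|\cdot|_\BA^{it}$ form an open subgroup of $\FX$.

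\subsection{Representations of $\PGL_2$}\label{sec:GL2}
Locally or globally, $\sigma(\chi)$ denotes the representation of $\PGL_2$ obtained from $\diag(t,1)\mapsto\chi(t)$ by normalized induction. For $v|\infty$, a generic irreducible unitary representation of $\PGL_2(F_v)$ is of one of three kinds: $\sigma(\chi)$ with $\chi$ unitary; a complementary series $\sigma(\chi)$ with $\chi^2=|\cdot|_v^{s}$, $0<s<1$; or, for real $v$, a discrete series.

Let $\CA$ consist of the cuspidal representations of $\PGL_2(\BA)$ unramified at all finite places, together with the $\sigma(\chi)$ for $\chi\in\FX$. Put $\ell(\sigma)=L(1,\sigma,\mathrm{Ad})$ in the first case and $\ell(\sigma)=|L(1,\chi^2)|^2$ in the second. The measure $d\sigma$ is the counting measure on the first part and a suitable positive multiple of $d\chi$ on the second. We have
\begin{equation}\label{eq:pos}
L(\half,\pi\times\sigma)\ge0\qquad(\sigma\in\CA).
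\end{equation}
For cuspidal $\sigma$ this is Lapid's theorem \cite{Lap}. For $\sigma(\chi)$ the value is $|L(\half,\pi\times\chi)|^2$.

Let $C(\sigma)$ be the analytic conductor. If $\sigma$ is cuspidal (see \cite{Mol}), or if $\sigma=\sigma(|\cdot|_\BA^{it})$ with $|t|\ge1$, then
\begin{equation}\label{eq:ell}
\ell(\sigma)\ll C(\sigma)^\eps .
\end{equation}
The convexity bound, the weak Weyl law and the polynomial lower bound for $\ell(\sigma)$ (see \cite[\S2]{MV}, \cite{Bru}) show that, for some constant $B$,
\begin{equation}\label{eq:crude}
\int_\CA\frac{L(\half,\pi\times\sigma)}{\ell(\sigma)}\,C(\sigma)^{-B}\,d\sigma<\infty .
\end{equation}

\begin{lem}\label{lem:sign}
Let $\sigma\in\CA$, and suppose that $\sigma_v=\sigma(\chi_v)$ for all $v|\infty$. If $L(\half,\pi\times\sigma)\ne0$, then $\prod_{v|\infty}\chi_v(-1)=1$.
\end{lem}

\begin{proof}
At finite places we also have $\sigma_v=\sigma(\chi_v)$, with $\chi_v$ unramified. Since $\pi$ is self-dual with trivial central character, at every place
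\[
\epsilon(\half,\pi_v\times\sigma_v,\psi_v)=\epsilon(\half,\pi_v\times\chi_v,\psi_v)\,\epsilon(\half,\widetilde\pi_v\times\chi_v^{-1},\psi_v)=\chi_v(-1)^3 .
\]
So the product in question is the root number of the self-dual $L$-function $L(s,\pi\times\sigma)$.
\end{proof}

\subsection{The Hankel Transform}
Let $v|\infty$. The Langlands parameter of $\pi_v$ is $(\mu,0,-\mu)$, with $\mu$ real or imaginary, and $|\Re\mu|\le 5/14$ by \cite{BB}. Thus
\[
\gamma(\eta):=\gamma(\half,\pi_v\times\eta^{-1},\psi_v)
=\Gamma_v(\eta|\cdot|_v^{1/2+\mu})\,\Gamma_v(\eta|\cdot|_v^{1/2})\,\Gamma_v(\eta|\cdot|_v^{1/2-\mu}),
\]
where $\Gamma_v$ is Tate's factor. For $\chi(x)=|x|_v^s(x/|x|)^m$, with $m\in\{0,1\}$ if $v$ is real,
\[
\Gamma_v(\chi)=i^{|m|}(N_v\pi)^{N_v(1/2-s)}\,
\frac{\Gamma\big(\frac12(N_vs+|m|)\big)}{\Gamma\big(\frac12(N_v(1-s)+|m|)\big)} .
\]
Writing $\iota$ for the quasi-character $x\mapsto x$, one reads off
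\begin{equation}\label{eq:tate}
\begin{gathered}
\Gamma_v(\chi)\Gamma_v(\chi^{-1}|\cdot|_v)=\chi(-1),\qquad
\overline{\Gamma_v(\chi)}=\chi(-1)\Gamma_v(\overline\chi),\\
\Gamma_v(\iota\chi)=-\frac{\nu(\chi)}{2\pi}\Gamma_v(\chi).
\end{gathered}
\end{equation}
The function $\gamma(\eta)$ is holomorphic for $\Re\eta>-1/7$, and it grows polynomially in $|\nu(\eta)|$ on closed strips there. For $H\in C_c^\infty(F_v^\times)$ we define $\CV H$ and $K_H$ by
\[
\widehat{\CV H}(\eta)=\gamma(\eta)\widehat H(\eta^{-1})\quad(\Re\eta>-1/7),\qquad
K_H(y)=\psi_v(y)\,\CV H(y).
\]
The variable of $H$ will be called $t$, and that of $\CV H$ will be called $y$.

\begin{lem}\label{lem:V}
Let $H,H_1,H_2\in C_c^\infty(F_v^\times)$, and put $q(x)=x^3-\mu^2x$.

{\rm(1)} For every $A>0$ there is $J$ such that
\[
\CV H(y)\ll\min\{|y|_v^{1/8},|y|_v^{-A}\}\sum_{j\le J}\big\|(|t|+|t|^{-1})^JD^jH\big\|_1 .
\]

{\rm(2)} We have $\|\CV H\|_2=\|H\|_2$ and $\overline{\CV H(y)}=\CV\overline H(-y)$. For $u\in F_v^\times$,
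\[
\int\CV H_1(y)\,\CV H_2(-uy)\dm y=\int H_1(t)H_2(t/u)\dm t .
\]

{\rm(3)} We have $\CV(DH)=-D\CV H$ and $y\,\CV(tH)=(2\pi i)^{-3}q(D-\half)\CV H$.
\end{lem}

\begin{proof}
For (1), use Mellin inversion on $\Re\eta=-1/8$ and on $\Re\eta=A$.

For unitary $\eta$, \eqref{eq:tate} gives $\gamma(\eta)\gamma(\eta^{-1})=\eta(-1)$ and $\overline{\gamma(\eta)}=\eta(-1)\gamma(\eta^{-1})$, hence $|\gamma(\eta)|=1$. This proves the first two claims of (2). The third follows by polarization, because $\CV H_2(uy)$ is the transform of $H_2(t/u)$.

For (3), compare Mellin transforms. For the second identity use
$\gamma(\iota\eta)=(2\pi i)^{-3}q(-i\nu(\eta)-\half)\gamma(\eta)$, which follows from \eqref{eq:tate}.
\end{proof}

By (1) and (3), every $D^jK_H$ is $O_{H,j}(\min\{|y|_v^{1/8},|y|_v^{-A}\})$. So $\widehat{K_H}(\chi)$ is holomorphic for $\Re\chi>-1/8$ and decays rapidly in $\nu(\chi)$ on closed strips there.

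\subsection{Whittaker Functions}
Embed $\GL_2$ in the upper left corner of $\GL_3$. Put $n_{ij}(x)=1+xE_{ij}$, $a(t)=\diag(t,1,1)$ and $d(z)=\diag(z,z,1)$. Let $N_{12}$ be the group of all $n_{12}(x)$, and let $w_{ij}$ be the permutation matrix of the transposition $(ij)$. We use two standard facts about smooth $\psi_v$-Whittaker functions for $v|\infty$.

\smallskip
\noindent(W1) \emph{The Kirillov model} (\cite[(3.8)]{JS}, \cite[Proposition 5]{Jac2}). A smooth function on $\GL_2(F_v)$ that transforms on the left by $\psi_v$ under $N_{12}$ and has compact support modulo $N_{12}$ is the restriction of a Whittaker function of $\pi_v$. Likewise, for a generic irreducible unitary representation of $\PGL_2(F_v)$, the functions $t\mapsto W'(a(t))$ include $C_c^\infty(F_v^\times)$, and the inner product of $L^2(F_v^\times)$ is invariant.

\smallskip
\noindent(W2) \emph{The local functional equation for $\GL_3\times\GL_1$} (\cite{Jac1,Cog}). For a Whittaker function $W$ of $\pi_v$ we have, in the sense of analytic continuation,
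\[
\iint W(d(y)n_{32}(u)w_{23})\,du\ \frac{\eta(y)}{|y|_v^{1/2}}\dm y
=\gamma(\eta)\int W(a(t)w_{12})\frac{\eta^{-1}(t)}{|t|_v^{1/2}}\dm t .
\]
The left side converges absolutely for large $\Re\eta$, and its integrand is a Schwartz function of $u$, locally uniformly in $y$. This is the usual statement for the translate of $W$ by $w_{12}$, after substituting $\widetilde W(g)=W(w_{13}{}^tg^{-1})$ and $w_{13}=w_{23}w_{12}w_{23}$.

\section{A Reciprocity Formula}\label{sec:rec}

Let $H_v\in C_c^\infty(F_v^\times)$ for each $v|\infty$. Regard $f_v=|t|_v^{-1/2}H_v$ as a vector in the Kirillov model of $\sigma_v$, and put
\begin{equation}\label{eq:h}
h_v(\sigma_v)=\big(\sigma_v(w_{12})f_v\big)(1).
\end{equation}
Write $h(\sigma)=\prod_{v|\infty}h_v(\sigma_v)$ and $\widehat K(\chi)=\prod_{v|\infty}\widehat{K_{H_v}}(\chi_v)$.

\begin{prop}\label{prop:rec}
There are constants $c_1,c_2$, depending only on $F$, such that
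\begin{align*}
\int_\CA\frac{L(\half,\pi\times\sigma)}{\ell(\sigma)}h(\sigma)\,d\sigma
={}&c_1L(1,\pi)\prod_{v|\infty}\widehat{H_v}(|\cdot|_v^{1/2})\\
&+c_2\int_\FX\overline\chi(\delta)L(\half,\pi\times\chi)L(\half,\overline\chi)\widehat K(\chi)\,d\chi .
\end{align*}
\end{prop}

We prove this by computing one period of a cusp form $\phi\in\pi$ in two ways.

\subsection{Choice of the Vector}
For $v|\infty$, fix $\beta\in C_c^\infty(F_v)$ with $\int\beta(x)\psi_v(-x)\,dx=1$, and an even $\omega\in C_c^\infty(F_v^\times)$ with $\int\omega\dm z=1$. By (W1) there is a Whittaker function $W_v$ whose restriction to $\GL_2(F_v)$ is supported in the big cell and satisfies
\[
W_v(a(t)w_{12}n_{12}(x)d(z))=|t|_v^{1/2}H_v(t)\beta(x)\omega(z).
\]
For finite $v$, let $W_v^0$ be the spherical Whittaker function for the unramified character $\psi_v(\cdot/\delta_v)$, with $W_v^0(1)=1$. Put $W_v(g)=W_v^0(bgb^{-1})$, where $b=\diag(\delta_v^2,\delta_v,1)$. Let $\phi$ be the smooth cusp form with Whittaker function $W=\prod_vW_v$. Set
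\[
I(s)=\int_{F^\times\backslash\BA^\times}\int_{F\backslash\BA}\phi(n_{12}(x)d(z))\psi(-x)\,dx\ |z|_\BA^s\dm z .
\]
This is entire, since $\phi$ decreases rapidly.

\begin{lem}\label{lem:Psi}
Put $\Psi_v(y,x)=W_v(d(y)n_{32}(x))$. If $v$ is finite, then
\[
\Psi_v(y,x)=W_v^0(d(y))\,1_{\delta_v\CO_v}(x).
\]
If $v|\infty$, then $\Psi_v(y,0)=0$, and
\[
\Psi_v(yz,z)=|y|_v^{1/2}K_{H_v}(y)\,\omega(z)\qquad(y,z\in F_v^\times).
\]
\end{lem}

\begin{proof}
The relation $n_{32}(u)n_{13}(x)=n_{12}(-ux)n_{13}(x)n_{32}(u)$ gives
\begin{equation}\label{eq:heis}
W_v(d(y)n_{32}(u)n_{13}(x)g)=\psi_v(-ux)\,W_v(d(y)n_{32}(u)g).
\end{equation}
For finite $v$, the function $W_v$ is right invariant under $n_{13}(\delta_v^{-2}\CO_v)$ and $n_{32}(\delta_v\CO_v)$. The first claim follows.

Let $v|\infty$. Apply (W2) to the translate of $W_v$ by $n_{12}(x)d(z)$. By \eqref{eq:heis} and $w_{23}n_{12}(x)=n_{13}(x)w_{23}$, the result is
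\[
\int W_v(d(y)n_{32}(u)w_{23}d(z))\psi_v(-ux)\,du=|y|_v^{1/2}\,\CV H_v(y)\,\beta(x)\,\omega(z).
\]
Fourier inversion at $u=-1$ gives
\[
W_v(d(y)n_{32}(-1)w_{23}d(z))=|y|_v^{1/2}\,\CV H_v(y)\,\omega(z).
\]
Now $n_{32}(-1)w_{23}=n_{23}(-1)n_{32}(1)\diag(1,1,-1)$, and the central character is trivial. So the left side equals
\[
\psi_v(-y)W_v(d(y)n_{32}(1)d(-z))=\psi_v(-y)\Psi_v(-yz,-z).
\]
This proves the formula, as $\omega$ is even. Since $\omega$ vanishes near $0$, continuity gives $\Psi_v(y,0)=0$.
\end{proof}

\subsection{The Spectral Side}
The function $\Phi(g)=\int_{F^\times\backslash\BA^\times}\phi(g\,d(z))\dm z$ on $\PGL_2(F)\backslash\PGL_2(\BA)$ decreases rapidly, together with all its derivatives. Its spectral expansion therefore converges locally uniformly \cite[\S2.2]{MV}. The number $I(0)$ is the Whittaker coefficient of $\Phi$ at the identity, so only $\sigma\in\CA$ contribute to it.

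For a Whittaker function $W'$ of $\sigma_\infty$, let $\varphi_{W'}\in\sigma$ be the form whose Whittaker function is $W'$ at infinity and is normalized at the finite places as above, with $\diag(\delta_v,1)$ in place of $b$. Rankin--Selberg theory (\cite[\S2.2]{MV}, \cite{Cog}) gives
\begin{align*}
\|\varphi_{W'}\|^2&=c\,\ell(\sigma)\int_{F_\infty^\times}|W'(a(t))|^2\dm t,\\
\langle\Phi,\varphi_{W'}\rangle&=c'L(\half,\pi\times\sigma)\int_{N_{12}\backslash\GL_2(F_\infty)}W_\infty(g)\overline{W'(g)}\,dg .
\end{align*}
For Eisenstein series the norm is that of the induced model. The constants $c,c'>0$ depend only on $F$ and on whether $\sigma$ is cuspidal.

On the big cell, $dg=|t|_v^{-1}\dm t\,dx\dm z$. Hence the factor of the last integral at $v$ is
\[
\int\beta(x)\big\langle f_v,\sigma_v(w_{12}n_{12}(x))W_v'\big\rangle\,dx=\langle f_v^\sharp,W_v'\rangle,
\]
where $f_v^\sharp=\int\beta(x)\,\sigma_v(n_{12}(-x)w_{12})f_v\,dx$. So the $\sigma$-component of $\Phi$ is
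$(c'/c)L(\half,\pi\times\sigma)\ell(\sigma)^{-1}\varphi_{f^\sharp}$, with $f^\sharp=\otimes_v f_v^\sharp$. The choice of $\beta$ gives $f_v^\sharp(1)=h_v(\sigma_v)$. With $d\sigma$ suitably normalized, $I(0)$ is therefore a positive constant times the left side of Proposition \ref{prop:rec}.

\subsection{The Dual Side}
Put
\[
\phi_1(g)=\iint_{(F\backslash\BA)^2}\phi(n_{12}(x)n_{13}(x')g)\psi(-x)\,dx\,dx' .
\]
For $\xi\in F$, conjugation by $n_{32}(\xi)$ shows that $\phi_1(n_{32}(\xi)g)$ is the same integral with $\psi(-x+\xi x')$ in place of $\psi(-x)$. Fourier expansion along $n_{13}$, and then along $n_{23}$, gives
\[
\int_{F\backslash\BA}\phi(n_{12}(x)g)\psi(-x)\,dx=\sum_{\xi\in F}\phi_1(n_{32}(\xi)g),\qquad
\phi_1(g)=\sum_{\alpha\in F^\times}W(d(\alpha)g).
\]
The constant term in the second expansion vanishes by cuspidality. With $\Psi=\prod_v\Psi_v$, the inner integral in $I(s)$ is thus $\sum_{\xi}\sum_\alpha\Psi(\alpha z,\xi z)$. The term $\xi=0$ vanishes by Lemma \ref{lem:Psi}. Unfolding the sum over $\xi$, we get
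\[
I(s)=\sum_{\alpha\in F^\times}p_s(\alpha),\qquad
p_s(y)=|y|_\BA^{-1/2}\int_{\BA^\times}\Psi(yz,z)|z|_\BA^s\dm z .
\]

At a finite place, Shintani's formula and self-duality give
\[
\int W_v^0(d(y))\chi_v(y)|y|_v^{-1/2}\dm y=L(\half,\pi_v\times\chi_v)
\]
for unramified $\chi_v$. Let $\Re s>2$ and $\chi\in\FX|\cdot|_\BA$. By Lemma \ref{lem:Psi}, the integral $\int_{\BA^\times}p_s(y)\chi(y)\dm y$ converges absolutely and equals $|\delta|_\BA^{s+1/2}\prod_{v|\infty}\widehat\omega(|\cdot|_v^s)$ times
\[
Z(s,\chi)=\chi(\delta)^{-1}L(\half,\pi\times\chi)L(\half+s,\chi^{-1})\widehat K(\chi).
\]
This decays rapidly in $\chi$. Let $J_b(s)$ be the integral of $Z(s,\chi)$ over $\chi\in\FX|\cdot|_\BA^b$. Fourier inversion on the id\`ele class group gives $I(s)=c(s)J_1(s)$ for $\Re s>2$, where $c(s)$ is entire and independent of the $H_v$.

In the region $\Re\chi>-1/8$, the only pole of $Z(s,\chi)$ is at $\chi=|\cdot|_\BA^{s-1/2}$. Shifting the contour gives $I(s)=c(s)J_{-1/10}(s)$, and this persists for $\Re s>2/5$. For $2/5<\Re s<1/2$ we shift back to $\Re\chi=0$, and obtain
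\begin{equation}\label{eq:cont}
I(s)=c(s)J_0(s)+c^*(s)L(s,\pi)\widehat K(|\cdot|_\BA^{s-1/2}),
\end{equation}
where $c^*(s)$ is also entire and independent of the $H_v$. The function $J_0(s)$ is holomorphic for $\Re s<1/2$.

To continue the last term, write $K_{H_v}=\CV H_v+(\psi_v-1)\CV H_v$. Put $\gamma_v(s)=\gamma(s,\pi_v,\psi_v)$, so that $\gamma_v(s)\gamma_v(1-s)=1$. By the functional equation of $L(s,\pi)$, the product $L(s,\pi)\widehat K(|\cdot|_\BA^{s-1/2})$ equals $|\delta|_\BA^{3(s-1/2)}L(1-s,\pi)$ times
\[
\prod_{v|\infty}\Big(\widehat{H_v}(|\cdot|_v^{1/2-s})
+\gamma_v(s)\int(\psi_v(y)-1)\,\CV H_v(y)\,|y|_v^{s-1/2}\dm y\Big).
\]
Since $\psi_v(y)-1\ll|y|_v^{1/2}$, this is holomorphic for $-1/8<\Re s<1/2$. Moreover $\gamma_v(0)=0$, because $0$ is a Langlands parameter of $\pi_v$. Setting $s=0$ in \eqref{eq:cont} proves Proposition \ref{prop:rec}. \qed

\section{Mean Values of Twisted $L$-Functions}\label{sec:mean}

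For $U=(U_v)_{v|\infty}$ with all $U_v\ge1$, let $\FX(U)$ be the set of $\chi\in\FX$ with $|\nu(\chi_v)|\le U_v$ for all $v|\infty$.

\begin{lem}\label{lem:mean}
We have
\[
\int_{\FX(U)}|L(\half,\pi\times\chi)L(\half,\overline\chi)|\,d\chi\ll\RN(U)^{5/4+\eps}.
\]
\end{lem}

\begin{proof}
We first show that, for any complex numbers $a_\frn$ indexed by integral ideals,
\begin{equation}\label{eq:LS}
\int_{\FX(U)}\Big|\sum_{\RN\frn\le Y}a_\frn\chi(\frn)\Big|^2d\chi\ll(\RN(U)+Y)\sum_{\RN\frn\le Y}|a_\frn|^2 .
\end{equation}
The group $\FX$ is dual to $\BA^\times/F^\times\widehat\CO^\times$, and ideals define points of the latter. For a small constant $c$, the set $E=\{(e^{r_v})_v:|r_v|\le c/U_v\}\subset F_\infty^\times$ injects into this quotient. It has volume $\asymp1/\RN(U)$, and $|\int_E\chi|\gg1/\RN(U)$ for $\chi\in\FX(U)$ by \eqref{eq:chi}. By Plancherel, the left side of \eqref{eq:LS} is
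\[
\ll\RN(U)^2\Big\|\sum a_\frn1_{\frn E}\Big\|_2^2\ll\RN(U)\,m\sum|a_\frn|^2,
\]
where $m$ is the largest number of sets $\frn'E$ that meet a given $\frn E$.

If these two sets meet, then $\frn'=\alpha\frn$ with $\alpha\in\frn^{-1}$ and $|\alpha_v-1|\le1/U_v$ for all $v|\infty$. Cut this region into $O(1+Y/\RN(U))$ pieces, in each of which all differences have norm less than $1/Y$. Each piece contains at most one element of $\frn^{-1}$. Hence $m\ll1+Y/\RN(U)$, and \eqref{eq:LS} follows.

Now let $\Pi$ be $\pi$ or the trivial character, of degree $n=3$ or $1$. For $\chi\in\FX(U)$, the analytic conductor of $\Pi\times\chi$ is $O(\RN(U)^n)$. Put $Y=\RN(U)^{n/2+\eps}$. The approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK} gives
\[
L(\half,\Pi\times\chi)\ll\RN(U)^\eps\bigg(1+\int_\BR\Big|\sum_{\RN\frn\le Y}
\frac{\lambda_\Pi(\frn)\chi(\frn)}{\RN\frn^{1/2+\eps+it}}\Big|e^{-t^2/2}\,dt\bigg).
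\]
By Rankin--Selberg theory \cite{JS}, the series $\sum|\lambda_\Pi(\frn)|^2\RN\frn^{-1-\eps}$ converges. So \eqref{eq:LS} gives
\[
\int_{\FX(U)}|L(\half,\Pi\times\chi)|^2\,d\chi\ll\RN(U)^\eps\big(\RN(U)+\RN(U)^{n/2}\big).
\]
The lemma follows by Cauchy--Schwarz.
\end{proof}

\part{Analysis over Archimedean Fields}

In this part $k=F_v$ is $\BR$ or $\BC$. We write $|\cdot|_k$ for $|\cdot|_v$ and otherwise drop the index $v$. The parameter $T$ is large, and
\[
X=T/2\pi,\qquad \Delta=T^{1/5}.
\]

\section{Choice of the Test Function}

\subsection{A Class of Test Functions}

\begin{defn}
Let $\rho$ and $\tau$ be smooth functions on $k$, supported in $|t-1|\le1/2$ and in $|r|\le1$ respectively. They may depend on $T$, but their derivatives of each order $\ge 0$ must be bounded uniformly in $T$. With the principal square root, put
\[
H_{\rho,\tau}(t)=|X|_k\,\rho(t/X^2)\,\kappa(\sqrt t),\qquad
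\kappa(x)=|\Delta|_k\int_k\tau(\Delta r)\,\psi(2Xr-2x\sinh r)\,dr .
\]
Let $\CH$ be the space of finite sums of such functions.
\end{defn}

Thus an element of $\CH$ is a family indexed by $T$. Implied constants may depend on the family, but not on $T$.

\begin{lem}\label{lem:H}
Let $H\in\CH$.

{\rm(1)} We have $\|H\|_2^2\ll|T\Delta|_k$ and $\widehat H(|\cdot|_k^{1/2})\ll|T\Delta|_k$.

{\rm(2)} We have $\overline H\in\CH$, $\ t^{-1}H\in T^{-2}\CH$, and $DH\in(T/\Delta)\CH$.

{\rm(3)} We have $(D^2-4\pi^2t+T^2)H\in T\Delta\,\CH$.
\end{lem}

\begin{proof}
We may assume that $H=H_{\rho,\tau}$.

(1) Substituting $b=2\sinh r$ shows that $\kappa$ is the Fourier transform of a function of size $O(|\Delta|_k)$ supported in $|b|\ll1/\Delta$. So $\int|\kappa|^2dx\ll|\Delta|_k$, which gives the first bound. Also,
\[
\widehat H(|\cdot|_k^{1/2})=|2X|_k\int_{\Re x>0}\rho(x^2/X^2)\kappa(x)\,dx .
\]
The Fourier transform of the cutoff has $L^1(dx)$-norm $O(1)$, so Parseval's formula gives the second bound.

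(2) The first claim follows from $r\mapsto-r$, and the second is clear. Put $\Theta=\psi(-2\sqrt t\sinh r)$. The third claim follows from
\[
D\Theta=-i(T/\Delta)\cdot\sqrt{t/X^2}\cdot\Delta\sinh r\cdot\Theta,
\]
because the two middle factors can be absorbed into $\rho$ and $\tau$.

(3) Direct differentiation gives $(D^2-4\pi^2t)\Theta=\frac14\partial_r^2\Theta$. Integrate by parts twice in $r$, and use
\[
(\tfrac14\partial_r^2+T^2)\big(\tau(\Delta r)\psi(2Xr)\big)
=\big(iT\Delta\,\tau'(\Delta r)+\tfrac14\Delta^2\tau''(\Delta r)\big)\psi(2Xr).
\]
The remaining terms, in which $D$ falls on $\rho$, lie in $(T/\Delta)\CH$ by (2).
\end{proof}

\subsection{The Spectral Weight}

\begin{lem}\label{lem:hformula}
Let $H\in\CH$, and define $h$ by \eqref{eq:h}. Then $h$ vanishes on the discrete series. For the other representations listed in \S\ref{sec:GL2},
\[
h(\sigma(\chi))=\chi(-1)\int_{k^\times}\chi(a)^2\,G(a-1/a)\dm a,\qquad
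G(b)=\int H(t)\psi(b\sqrt t)\dm t .
\]
\end{lem}

\begin{proof}
Write $w=w_{12}$ and $n=n_{12}$. In the Kirillov model of a discrete series, the functions supported on $t>0$ and those supported on $t<0$ form the two constituents for the identity component of $\PGL_2(\BR)$. They are interchanged by $w$, since $\det w=-1$. As $H$ is supported on $t>0$, we get $h=0$.

A vector $\varphi$ in the induced model of $\sigma(\chi)$ has the Whittaker function given by Jacquet's integral,
\[
W'(g)=\lim_{R\to\infty}\int\varphi(wn(x)g)\psi(-x)\theta(x/R)\,dx,
\]
where $\theta\in C_c^\infty(k)$ equals $1$ near $0$. Let $\varphi$ vanish on the small cell, and let $\varphi(wn(x))$ be the Schwartz function
\[
P(x)=\int H(t)\chi(t)\psi(tx)\dm t .
\]
Then
\[
W'(a(t))=\chi(t)^{-1}|t|_k^{1/2}\int P(x)\psi(-tx)\,dx=|t|_k^{-1/2}H(t),
\]
so $h=W'(w)$. The Bruhat decomposition gives $\varphi(wn(x)w)=\chi(-x^{-2})|x|_k^{-1}P(1/x)$. With $u=1/x$ we obtain
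\[
h=\lim_{R\to\infty}\iint H(t)\,\chi(-tu^2)\,\psi(tu-1/u)\,\theta(1/Ru)\,\theta(u/R)\dm t\dm u .
\]
We were free to insert $\theta(u/R)$, because $P$ decays rapidly. Substitute $u=a/\sqrt t$ and integrate over $t$ first. By partial integration, the inner integral is $O_H(|\chi(a)|^2(1+|a-1/a|)^{-A})$ uniformly in $R$. Dominated convergence completes the proof.
\end{proof}

Fix $\tau_0\in C_c^\infty(k)$, supported in $|r|\le1$, such that
\[
g(x)=\int\tau_0(r)\psi(xr/\pi)\,dr
\]
is non-negative on $k$ and at least $1$ for $|x|\le1$. A multiple of the convolution square of a narrow, even, non-negative bump function will do. For unitary $\chi$, put
\[
h^+(\sigma(\chi))=g\Big(\frac{T-\nu(\chi)}{\Delta}\Big)+g\Big(\frac{T+\nu(\chi)}{\Delta}\Big).
\]
Put $h^+=0$ on the complementary series and on the discrete series.

\begin{prop}\label{prop:h}
There is $H\in\CH$ such that, for all $\sigma(\chi)$ listed in \S\ref{sec:GL2},
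\[
h(\sigma(\chi))=\chi(-1)\,h^+(\sigma(\chi))+O\big(T^{-A}(1+|\nu(\chi)|)^{-A}\big).
\]
\end{prop}

\begin{proof}
Fix a smooth $\rho_0$, supported in $|t-1|\le1/2$ and equal to $1$ for $|t-1|\le1/4$. Take $H=H_{\rho,\tau}$ with
\[
\rho(t)=|t|_k^{1/2}\rho_0(t),\qquad \tau(r)=\tau_0(r)\,|\cosh(r/\Delta)|_k .
\]
Define $G_0$, supported near $0$, by $G_0(2\sinh r)=|\Delta|_k\tau_0(\Delta r)\psi(2Xr)$ for $|r|\le1/\Delta$. Then
\begin{align*}
|2|_k\,\kappa(x)&=\int G_0(b)\psi(-bx)\,db,\\
G(b)&=\int_{\Re x>0}\rho_0(x^2/X^2)\,|2|_k\,\kappa(x)\,\psi(bx)\,dx .
\end{align*}
The cutoff in the last integral equals $1$ for $|x-X|\le X/10$. For all other $x\in k$, the phase of $\kappa(x)$ has derivative $2(X-x\cosh r)$ of size $\asymp T+|x|$, and its higher derivatives are $O(|x|)$. Each partial integration therefore saves a factor $\Delta/(T+|x|)$. So $\kappa$ and all its derivatives are $O((T+|x|)^{-A})$ for these $x$. By Fourier inversion, every Schwartz seminorm of $G-G_0$ is $O(T^{-A})$.

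It follows that
\[
D^j\big((G-G_0)(a-1/a)\big)\ll_j T^{-A}(|a|+|a|^{-1})^{-A}.
\]
Thus we may replace $G$ by $G_0$ in Lemma \ref{lem:hformula}, within the stated error. The solutions of $a-1/a=2\sinh r$ are $a=e^r$ and $a=-e^{-r}$, so
\[
\int\chi(a)^2G_0(a-1/a)\dm a=\sum_\pm|\Delta|_k\int\tau_0(\Delta r)\,\psi(2Xr)\,\chi(e^r)^{\pm2}\,dr .
\]
For unitary $\chi$ this equals $h^+(\sigma(\chi))$, by \eqref{eq:chi}. For the complementary series it is $O(T^{-A})$, by partial integration.
\end{proof}

\section{Analysis of the Dual Weight}\label{sec:dual}

Put $\CK=\{K_H:H\in\CH\}$. The aim of this section is the following bound.

\begin{prop}\label{prop:K}
For $K\in\CK$ and unitary $\chi$,
\[
\widehat K(\chi)\ll T^\eps|\Delta|_k\Big(1+\frac{|\nu(\chi)|}{T/\Delta}\Big)^{-A}.
\]
\end{prop}

\subsection{A Differential Operator}
Write $z=2\pi iy$, and let $\CL=\CL_{-1}+\CL_0+\CL_1$, where
\[
\CL_{-1}=z^{-1}q(D-\half),\qquad \CL_0=\mu^2-\tfrac14-2D^2,\qquad \CL_1=z(D+\half).
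\]

\begin{lem}\label{lem:K}
Let $K\in\CK$. Then $yK$ and $DK$ lie in $(T/\Delta)\CK$. Moreover,
\[
\CL_0K,\ \CL_1K\in(T/\Delta)^2\CK,\qquad(\CL+T^2)K\in T\Delta\,\CK .
\]
\end{lem}

\begin{proof}
Let $K=K_H$. By Lemma \ref{lem:V} (3), $yK=K_{H'}$ with $H'=(2\pi i)^{-3}q(-D-\half)(t^{-1}H)$. By Lemma \ref{lem:H} (2), $H'\in(T/\Delta^3)\CH$. Also $DK=zK-K_{DH}$. This proves all claims but the last.

By Lemma \ref{lem:V} (3), $\CV$ carries $D^2-4\pi^2t$ to $D^2+z^{-1}q(D-\half)$. Multiplication by $\psi(y)$ then replaces $D$ by $D-z$. From $Dz=z(D+1)$ we find
\begin{align*}
(D-z)^2&=D^2-2z(D+\half)+z^2,\\
z^{-1}q(D-z-\half)&=z^{-1}q(D-\half)-3D^2-\tfrac14+\mu^2+3z(D+\half)-z^2 .
\end{align*}
The sum of these operators is $\CL$. So the last claim is Lemma \ref{lem:H} (3).
\end{proof}

\subsection{Almost Orthogonality of Dilates}
For $u\in k^\times$, define the bilinear form
\[
B_u(K_1,K_2)=\int_{k^\times}K_1(y)K_2(-uy)\dm y .
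\]

\begin{lem}\label{lem:sym}
For $K_1,K_2\in\CK$ and $j=-1,0,1$,
\[
B_u(K_1,\CL_jK_2)=u^jB_u(\CL_jK_1,K_2).
\]
\end{lem}

\begin{proof}
The formal transpose of $\CL_j$ with respect to $d^\times y$ is $(-1)^j\CL_j$, and $\CL_j$ is homogeneous of degree $j$ under dilations of $y$. So the identity holds whenever partial integration is justified. By Lemma \ref{lem:V} (1) and (3), this is the case for $j=0,1$.

For $j=-1$, the factor $y^{-1}$ requires care at the origin. Let $K_i=K_{H_i}$, and write $K_i=V_i+E_i$ with $V_i=\CV H_i$ and $E_i=(\psi-1)V_i$. Every $D^mE_i$ is $O_{T,m}(|y|\,|y|_k^{1/8})$ near $0$. So partial integration is justified for each of the three pairs that contain $E_1$ or $E_2$. For the pair $(V_1,V_2)$, note that $\CL_{-1}V_i=-4\pi^2\CV(tH_i)$. The identity for this pair is then immediate from the last formula in Lemma \ref{lem:V} (2).
\end{proof}

\begin{lem}\label{lem:orth}
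Let $K_1,K_2\in\CK$ and $0<\eps<2/5$. Then $B_u(K_1,K_2)\ll|T\Delta|_k$ for all $u$. If $|u|\le1$ and $|u-1|\ge T^\eps\Delta/T$, then $B_u(K_1,K_2)\ll T^{-A}$.
\end{lem}

\begin{proof}
The first bound follows from Cauchy--Schwarz, Lemma \ref{lem:V} (2) and Lemma \ref{lem:H} (1).

Put $\CR=\CL+T^2$. By Lemma \ref{lem:sym}, the terms with $\CL_{-1}$ cancel in the following difference:
\[
uB_u(K_1,\CR K_2)-B_u(\CR K_1,K_2)=(u-1)\,B_u\big((T^2+\CL_0+(u+1)\CL_1)K_1,K_2\big).
\]
Therefore
\begin{equation}\label{eq:key}
\begin{split}
B_u(K_1,K_2)={}&\frac{uB_u(K_1,\CR K_2)-B_u(\CR K_1,K_2)}{T^2(u-1)}\\
&-\frac{B_u(\CL_0K_1,K_2)+(u+1)B_u(\CL_1K_1,K_2)}{T^2}.
\end{split}
\end{equation}
By Lemma \ref{lem:K}, the right side is a combination of four values $B_u(K_1',K_2')$, with $K_1',K_2'\in\CK$ independent of $u$. In the given range of $u$, the coefficients are
\[
\ll\frac{\Delta}{T|u-1|}+\frac1{\Delta^2}\ll T^{-\eps}.
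\]
Applying \eqref{eq:key} $m$ times, and then the first bound, gives $B_u(K_1,K_2)\ll_mT^{-m\eps}|T\Delta|_k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:K}}
Let $K=K_H$, and put
\[
Q(u)=\int K(y)\overline{K(uy)}\dm y=B_u(K_H,K_{\overline H}).
\]
The second equality comes from Lemma \ref{lem:V} (2). Since $Q(1/u)=\overline{Q(u)}$,
\[
|\widehat K(\chi)|^2=\int Q(u)\overline\chi(u)\dm u\le2\int_{|u|\le1}|Q(u)|\dm u .
\]
By Lemma \ref{lem:orth}, the range $|u-1|\le T^\eps\Delta/T$ contributes
\[
\ll|T\Delta|_k\,|T^\eps\Delta/T|_k\le T^{2\eps}|\Delta|_k^2 .
\]
In the remaining range $Q(u)\ll T^{-A}$. Lemma \ref{lem:V} (1) also gives $Q(u)\ll T^{O(1)}|u|_k^{1/8}$. The geometric mean of these two bounds shows that this range contributes $O(1)$.

Thus $\widehat K(\chi)\ll T^\eps|\Delta|_k$ for every $K\in\CK$. Applying this to $(\Delta/T)^mD^mK\in\CK$ gives the decay in $\nu(\chi)$. \qed

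\part{Proof of Theorem \ref{thm:main}}

\section{Completion of the Proof}

\subsection{Reduction to Unit Windows}
We may assume that $\RN(T)$ is large, since otherwise all $T_v\asymp1$ and the theorem is trivial. Then every $T_v$ is large, and $1\le M_v\le T_v/2$. The box $\prod_v[T_v-M_v,T_v+M_v]$ is covered by $O(\RN^\natural(M))$ boxes $\prod_v[T_v'-1,T_v'+1]$ with $T_v'\asymp T_v$. By \eqref{eq:pos}, it is enough to prove that
\begin{equation}\label{eq:unit}
S(T,1)\ll\RN(T)^{6/5+\eps}
\end{equation}
whenever $\RN(T)$ is large and $T_v\ge\RN(T)^{\eps/2}$ for all $v|\infty$.

\subsection{Application of the Reciprocity Formula}
For each $v|\infty$, let $H_v$ be given by Proposition \ref{prop:h}, with parameters $T_v$ and $\Delta_v=T_v^{1/5}$. Put $h^+(\sigma)=\prod_{v|\infty}h_v^+(\sigma_v)\ge0$.

Every representation counted by $S(T,1)$ has $h^+(\sigma)\ge1$. By strong multiplicity one, distinct $f\in\CB$ generate distinct $\sigma$. Hence \eqref{eq:pos} and \eqref{eq:ell} give
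\begin{equation}\label{eq:major}
S(T,1)\ll\RN(T)^\eps\int_\CA\frac{L(\half,\pi\times\sigma)}{\ell(\sigma)}\,h^+(\sigma)\,d\sigma .
\end{equation}

We next replace $h^+$ by $h$. If some $\sigma_v$ is a discrete series, both vanish. Otherwise $\sigma_v=\sigma(\chi_v)$ for all $v|\infty$, and we multiply together the formulae of Proposition \ref{prop:h}. With $B$ as in \eqref{eq:crude}, we have $h_v^+(\sigma_v)\ll T_v^{4B}(1+|\nu(\chi_v)|)^{-4B}$. Each error term carries a factor $T_v^{-A}\le\RN(T)^{-\eps A/2}$. Taking $A$ large, we obtain
\[
h(\sigma)=h^+(\sigma)\prod_{v|\infty}\chi_v(-1)+O\big(C(\sigma)^{-B}\big).
\]
By Lemma \ref{lem:sign}, the sign is $+1$ whenever $L(\half,\pi\times\sigma)\neq0$. So, by \eqref{eq:crude}, replacing $h^+$ by $h$ changes the integral in \eqref{eq:major} by $O(1)$.

Now apply Proposition \ref{prop:rec}. By Lemma \ref{lem:H} (1), its first term is $O(\RN(T)\RN(\Delta))$. For its second term, use Proposition \ref{prop:K}, and apply Lemma \ref{lem:mean} with $U_v=2^jT_v/\Delta_v$ for $j=0,1,2,\dots$. The result is
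\[
S(T,1)\ll\RN(T)^\eps\,\RN(\Delta)\bigg(\RN(T)+\Big(\frac{\RN(T)}{\RN(\Delta)}\Big)^{5/4}\bigg).
\]
Since $\RN(\Delta)=\RN(T)^{1/5}$, this is \eqref{eq:unit}. Theorem \ref{thm:main} is proved. \qed

\end{document}
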